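# Computing boundary extensions of conformal maps without separation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl proved that a computable conformal map of the unit disk onto a bounded domain has a computable boundary extension, provided the domain has a computable boundary connectivity function. We give a proof of about one page, which also establishes that the extension exists. It uses neither the Jordan curve theorem, nor Janiszewski's theorem, nor prime ends. In their place is a sign computation for the function $(1-t/z)(1-tz)$. The proof works under a weaker hypothesis, and a small modification removes the area bound from the uniform version of the theorem.

## 1. Introduction

### The theorem

Let $\mathbb D$ be the open unit disk, and let $\phi$ be a conformal (holomorphic and bijective) map of $\mathbb D$ onto a bounded domain $D$.

A *boundary connectivity function* for $D$ is a function $g:\mathbb N\to\mathbb N$ such that any distinct $p,q\in\partial D$ with $|p-q|\le 2^{-g(k)}$ are joined by an arc in $\partial D$ of diameter less than $2^{-k}$. We use only the following consequence of this definition.

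> **(C)** Any $p,q\in\partial D$ with $|p-q|\le 2^{-g(k)}$ lie in a connected subset of $\mathbb C\setminus D$ of diameter less than $2^{-k}$.

Computability has its usual meaning in computable analysis [10]: from arbitrarily good approximations of $z$, an algorithm produces arbitrarily good approximations of $f(z)$. The appendix treats the formulation by rational rectangles used in [4].

**Theorem 1.** *Suppose that $g$ satisfies* (C). *Fix integers $N\ge 5\operatorname{area}(D)$ and $k_0\ge0$ with $2^{-k_0}\le\operatorname{dist}(\phi(0),\partial D)$. For $k\ge k_0$ put*
$$
m_k=\max\{g(k),\,k+1\},\qquad t_k=1-2^{-N4^{m_k}}.
$$
*Then $\phi$ has a continuous extension $\Phi$ to $\overline{\mathbb D}$, and*
$$
|\Phi(z)-\phi(t_kz)|\le 2^{1-k}\qquad (z\in\overline{\mathbb D},\ k\ge k_0). \tag{1}
$$
*If $\phi$ and $g$ are computable, then so is $\Phi$.*

This contains the main theorem of McNicholl [4], which is the last assertion for a boundary connectivity function $g$.

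### Previous results and proofs

The extension exists if and only if $\partial D$ is locally connected. This is the theorem of Carathéodory [2] and Torhorst [9]; see [8] for the history. I know three routes to the computable version.

1. **McNicholl's proof** [4] takes the existence of the extension as known. It approximates special crosscuts by chains of rectangles, enumerates these approximations, and merges separate algorithms for the disk and the circle. It uses the Jordan curve theorem, Carathéodory's theorem for Jordan domains, and Hertling's effective Riemann mapping and open mapping theorems.

2. **Binder, Rojas and Yampolsky** [1] develop a computable theory of prime ends. For computable $\phi$, they show that the extension is computable exactly when there is a computable *Carathéodory modulus* tending to zero. Such a modulus bounds the diameter of the part of $D$ cut off by a small crosscut. To deduce McNicholl's theorem one must still obtain this bound from $g$. The argument for that step in [1, §3] uses the Jordan curve theorem (compare [6, §17]).

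3. **The textbook proof of the continuity theorem** [7, §2.2] is quantitative. Wolff's length–area lemma gives a short crosscut, and Janiszewski's theorem shows that the part of $D$ it cuts off is small. (That theorem says that if two compact sets have connected intersection and neither separates two given points, then their union does not separate them.) Tracking constants gives a modulus of continuity, and hence computability.

The third route is the shortest I know, so it is the one to compare with.

### What is new

All three routes depend on a separation theorem of plane topology. The new ingredient here is Step 2 below, which replaces both that theorem and its application by a few lines about one rational function. We never consider the sides of a crosscut or the components of a complement. The only topological fact needed, beyond elementary compactness and connectedness, is that *a continuous map from a disk to the unit circle has a continuous argument*.

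Step 1 is Wolff's classical argument, and Step 3 is routine. An estimate of the type (1) also follows from the third route, so I claim no novelty for the rate.

Detecting separation by maps to the circle is an idea of Borsuk and Eilenberg (see [3]), and Janiszewski's theorem can be proved that way. Such a proof needs a general criterion relating separation to logarithms of $(w-a)/(w-b)$, followed by a gluing of logarithms. Here $\phi$ supplies an explicit map that already equals $1$ on all of $\mathbb C\setminus D$, so neither step is needed. I have not seen this argument elsewhere.

Section 2 is the whole proof. Section 3 gives some by-products.

## 2. Proof of Theorem 1

Fix $k\ge k_0$, and write $\varepsilon=2^{-k}$, $\delta=2^{-m_k}$ and $\rho=1-t_k$. Then $\delta<\varepsilon$ and $\delta\le2^{-g(k)}$. For $0<r<1$ let
$$
\gamma_r=\{z\in\mathbb D:|z-1|=r\},\qquad \ell(r)=\int_{\gamma_r}|\phi'|\,|dz|.
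$$
Thus $\ell(r)$ is the length of $\phi(\gamma_r)$. We orient $\gamma_r$ so that it runs from the upper half-plane through $1-r$ to the lower half-plane.

**Step 1. There is an $r\in(\rho,1)$ with $\ell(r)\le\delta$.**

The arc $\gamma_r$ has length less than $\pi r$, so Cauchy–Schwarz gives $\ell(r)^2\le\pi r\int_{\gamma_r}|\phi'|^2|dz|$. Integrating in polar coordinates about $1$ and using $\pi<5\log 2$, we get
$$
\int_\rho^1\ell(r)^2\,\frac{dr}r\le\pi\iint_{\mathbb D}|\phi'|^2=\pi\operatorname{area}(D)<N\log2=\int_\rho^1\delta^2\,\frac{dr}r. \tag{2}
$$
The claim follows.

**Step 2. If $\ell(r)\le\delta$, then one open disk of radius $\varepsilon$ contains $\phi(t)$ for all $t\in(1-r,1)$.**

The curve $\phi(\gamma_r)$ has finite length, so it has an initial limit $p$ and a terminal limit $q$, possibly equal. Neither lies in $D$, because $\phi^{-1}$ is continuous and $\gamma_r$ ends on the unit circle. Thus $p,q\in\partial D$ and $|p-q|\le\delta$. By (C), they lie in a connected set $E\subset\mathbb C\setminus D$ of diameter less than $\varepsilon$. The disk $B=\{w:|w-p|<\varepsilon\}$ contains $E$ and $\phi(\gamma_r)$. It does not contain $\phi(0)$, since $k\ge k_0$.

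Suppose that $\phi(t)\notin B$ for some $t\in(1-r,1)$. Put
$$
h(z)=(1-t/z)(1-tz),\qquad 0<|z|\le1 .
$$
This function vanishes only at $t$, and
$$
h(z)=|1-tz|^2>0\ \text{ if }|z|=1,\qquad
\operatorname{Im}h(z)=t\,(|z|^{-2}-1)\operatorname{Im}z,\qquad
h(1-r)<0. \tag{3}
$$
Since $B$ contains neither $\phi(0)$ nor $\phi(t)$, we can define a map $H$ from $B$ to the unit circle by
$$
H(w)=\frac{h(\phi^{-1}(w))}{|h(\phi^{-1}(w))|}\quad(w\in B\cap D),\qquad H(w)=1\quad(w\in B\setminus D).
$$
This map is continuous. Indeed, if $w\in B\cap D$ tends to a point outside $D$, then $|\phi^{-1}(w)|\to1$, so $H(w)\to1$ by the first part of (3). As $B$ is a disk, $H=e^{iu}$ for a continuous $u:B\to\mathbb R$ with $u(p)=0$.

On the connected set $E$ we have $H=1$, so $u(q)=0$. But by (3), as $w$ follows $\phi(\gamma_r)$ from $p$ to $q$, the value $H(w)$ moves from $1$ to $-1$ through the open upper semicircle, and then back to $1$ through the open lower semicircle. So $u(q)=2\pi$, a contradiction.

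**Step 3. Conclusion.**

For $|\zeta|=1$, the map $z\mapsto\phi(\zeta z)$ has the same image as $\phi$ and the same value at $0$. Applying Steps 1 and 2 to these maps gives
$$
|\phi(sz)-\phi(tz)|\le2^{1-k}\qquad(t_k\le s,t<1)
$$
for all $|z|=1$. By the maximum principle, the same holds for $|z|\le1$.

Since $k$ is arbitrary, the functions $\phi(sz)$ converge uniformly on $\overline{\mathbb D}$ as $s\uparrow1$. Their limit $\Phi$ is continuous, equals $\phi$ on $\mathbb D$, and satisfies (1).

Now let $\phi$ and $g$ be computable. The integers $N$ and $k_0$ are constants of the program, so the rational number $t_k$ can be computed from $k$. Given $z\in\overline{\mathbb D}$ and $k\ge k_0$, evaluate $\phi$ at the interior point $t_kz$ to within $2^{-k}$. By (1), the result is within $3\cdot2^{-k}$ of $\Phi(z)$. Hence $\Phi$ is computable. ∎

## 3. By-products

### No area bound is needed

The uniform version of the theorem in [4, §7] takes as input $\phi$, $g$, and an upper bound for the area of $D$. The last input can be dropped.

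**Theorem 2.** *A single algorithm computes $\Phi$ from a conformal map $\phi$ of $\mathbb D$ onto a bounded domain and a function $g$ satisfying* (C), *both given as programs or as oracles.*

*Proof.* We use the standard fact that the maximum and minimum of a continuous real function on a closed disk or circle, with rational center and radius, can be computed from the function [10].

A segment from $\phi(0)$ to a nearest point of $\partial D$ meets the image of the circle $|z|=1/2$. Therefore
$$
0<\min_{|z|=1/2}|\phi(z)-\phi(0)|\le\operatorname{dist}(\phi(0),\partial D),
$$
and we can compute a suitable $k_0$.

Given $k\ge k_0$, let $\delta=2^{-m_k}$ as before. Search in parallel over the positive integers $M$ for one such that
$$
\max_{|z|\le1-\rho}|\phi(z)|<M,\qquad\text{where }\ \rho=2^{-15(M+1)^24^{m_k}}.
$$
The search ends because $D$ is bounded.

Let $\ell^*(r)$ be the length of the part of $\phi(\gamma_r)$ inside $W=\{w:|w|<M+1\}$. Repeat (2), integrating only over $\phi^{-1}(W)$. Since $\pi^2<15\log2$, we obtain
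$$
\int_\rho^1\ell^*(r)^2\,\frac{dr}r\le\pi^2(M+1)^2<\int_\rho^1\delta^2\,\frac{dr}r .
$$
So $\ell^*(r)\le\delta<1$ for some $r\in(\rho,1)$.

The curve $\phi(\gamma_r)$ passes through $\phi(1-r)$, which has modulus less than $M$. To leave $W$, it would need length at least $1$ inside $W$. Hence it stays in $W$, and $\ell(r)=\ell^*(r)\le\delta$.

This is the conclusion of Step 1, and the same $\rho$ works for every map $z\mapsto\phi(\zeta z)$ with $|\zeta|=1$. Steps 2 and 3 now apply with $t_k=1-\rho$. ∎

### The classical continuity theorem

Suppose that $\partial D$ is locally connected. Cover it by relatively open connected sets of diameter less than $2^{-k}$, and choose $2^{-g(k)}$ smaller than a Lebesgue number of the cover. Then (C) holds. So Section 2 also proves the existence half of the Carathéodory–Torhorst theorem for bounded domains. It does not need the theorem that locally connected continua are arcwise connected.

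### The hypothesis is strictly weaker

In [5], McNicholl constructs a computable conformal map onto a domain $D$ that has no computable boundary connectivity function. He then shows, by a further crosscut argument, that the extension is nevertheless computable. That last fact is a direct case of Theorem 1.

His domain is the open square $(0,1)^2$ with closed triangles $T_j$, $j\ge0$, removed. With $a_j=2^{-j-1}$, the triangle $T_j$ has apex $a_j(1+i)$. Its base is an interval, possibly a single point, centered at $a_j$ and contained in $[3a_j/4,\,5a_j/4]$. We check that $g(k)=k+6$ satisfies (C).

Let $p,q\in\partial D$ and $d=|p-q|$. If both points lie in one triangle, join them by a segment. Otherwise, move each point that lies in a triangle vertically down to its base. Each such move has length at most $8d$, because $T_j$ has height $a_j$ and is at distance at least $a_j/8$ from the other triangles and from the left, right and top sides of the square.

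The resulting points lie on the perimeter of the square and are at most $17d$ apart, so a path of length at most $34d$ along the perimeter joins them. Thus $p$ and $q$ are joined in $\mathbb C\setminus D$ by a path of length at most $50d$. Since $50<2^6$, condition (C) follows.

## Appendix: rational rectangles

In [4], a function $f:X\to\mathbb C$ is called computable if there is an algorithm with the following properties.

- On an open rational rectangle $R$, it either does not halt or outputs an open rational rectangle containing $f(R\cap X)$.
- For each $z\in X$ and all neighborhoods $U$ of $z$ and $V$ of $f(z)$, some $R$ with $z\in R\subset U$ yields an output contained in $V$.

For completeness, here is the last paragraph of Step 3 in this format. As usual, rectangles have sides parallel to the axes.

Run the algorithm for $\phi$ on all inputs in parallel. For each input $S$ with output $T$, and each $k\ge k_0$, list the pair $(S',T')$, where $S'=t_k^{-1}S$ and $T'$ is $T$ enlarged by $2^{1-k}$ on every side. By (1), $\Phi(S'\cap\overline{\mathbb D})\subset T'$. For each $z\in\overline{\mathbb D}$ there are listed pairs with $z\in S'$ and $T'$ arbitrarily small, because $t_kz\in\mathbb D$.

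On input $R$, inspect the first $\lceil1/\operatorname{diam}R\rceil$ pairs. Among those with $R\subset S'$, output a $T'$ of least diameter, and do not halt if there is none. Every output contains $\Phi(R\cap\overline{\mathbb D})$, which is the first property. Any listed pair with $z\in S'$ is a candidate for all sufficiently small $R$ containing $z$, which gives the second.
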